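\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Which tame 3--manifolds fiber over the circle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the tame open $3$--manifolds that fiber over the circle when the fiber may have infinite type. They are exactly those that cover a closed surface bundle on which the bundle class pulls back non-trivially. A class is fibered if and only if it contains a non-singular closed $1$--form with only saddles on the boundary. We then show that Stallings' fibration theorem does not extend to this setting: there are homotopy equivalent tame hyperbolic $3$--manifolds of which only one fibers.
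\end{abstract}

\maketitle

\section{Introduction}

Throughout, $W$ is a compact, connected, oriented $3$--manifold with non-empty boundary. An open manifold of the form $\inte W$ is called \emph{tame}. A non-zero class $\phi\in H^1(W;\Z)$ is \emph{fibered} if it is induced by a locally trivial fibration $\inte W\to\mathbb S^1$. The fiber may have infinite type, and it must if $\chi(W)\neq0$. A \emph{saddle form} is a nowhere zero closed $1$--form on $W$ whose pull-back to $\partial W$ vanishes only at non-degenerate saddles. The next theorem determines the fibered classes.

\newcommand{\MainTheorem}{For a non-zero class $\phi\in H^1(W;\Z)$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is fibered;
\item $(W,\phi)$ is a partial mapping torus of a compact surface;
\item $\phi$ is represented by a saddle form;
\item $W$ embeds as a retract in a closed oriented surface bundle over $\mathbb S^1$, with fiber of genus at least two, whose class restricts to $\phi$;
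\item $\inte W$ covers a closed oriented surface bundle over $\mathbb S^1$ whose class pulls back to $\phi$.
\end{enumerate}}

\begin{theorem}\label{thm:main}
\MainTheorem
\end{theorem}

A partial mapping torus is obtained from $P\times[0,1]$, with $P$ a compact surface, by gluing a subsurface of the top to a subsurface of the bottom; all complementary components of both subsurfaces are required to reach $\partial P$. To fiber its interior we blow up finitely many orbits on $\partial P$, in the manner of Denjoy. The resulting wandering intervals allow us to attach infinitely many bands to $P$, so that the gluing becomes a homeomorphism while the $3$--manifold stays the same. The converse rests on the uniqueness of compact cores, and (4) on a bordism argument. Saddle forms are stable under $C^1$--small closed perturbations, so the fibered classes are the integral points of an open cone in $H^1(W;\R)$.

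Stallings \cite{St} proved that for irreducible $W$, a class $\phi\colon\pi_1W\to\Z$ with finitely generated kernel is fibered. For an arbitrary fibered class, $W$ is irreducible and $\ker\phi$ is the fundamental group of an open surface, hence free. This raises the question of whether Stallings' theorem holds without finite generation: is a class with free kernel on an irreducible $W$ always fibered? The answer is no. In fact no condition on $\pi_1W$ and $\phi$ alone can detect fibering.

\begin{theorem}\label{thm:stallings}
For coprime integers $n\geq2$ and $q$ there is a compact irreducible $3$--manifold $W_{n,q}$ with hyperbolic interior and fundamental group $\langle a,b,v\mid [a,b]=v^n\rangle$ such that, for every non-zero $\phi\in H^1(W_{n,q};\Z)\cong\Z^2$:
\begin{enumerate}
\item $\ker\phi$ is free;
\item $\phi$ is fibered if and only if $q\equiv\pm1\pmod n$; and
\item $\phi$ becomes fibered in an $n$--fold cover.
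\end{enumerate}
\end{theorem}

Thus $\inte W_{5,1}$ fibers and the homotopy equivalent manifold $\inte W_{5,2}$ does not. Item (3) is a second difference from the compact case, where a class that fibers in a finite cover already fibers. The obstruction is the Reidemeister torsion of the closed bundle provided by Theorem~\ref{thm:main}.

Combined with the known virtual fibering theorems, Theorem~\ref{thm:main} also gives a short proof of the following.

\begin{theorem}\label{thm:virtual}
If $W$ is irreducible and is not a ball, then some finite cover of $W$ has a fibered class.
\end{theorem}

When $\partial W$ consists of tori, a saddle form has no zeros on the boundary, and the equivalence of (1) and (3) in Theorem~\ref{thm:main} goes back to Tischler \cite{Ti}; see also Thurston \cite{Th}, where incompressible surfaces with only saddle tangencies play a central role. For fibers of infinite type, the earlier results we know of concern particular monodromies. End-periodic homeomorphisms have tame mapping tori \cite{Fe}, and their classes are organized by the foliation cones of Cantwell and Conlon \cite{CC}. Landry, Minsky and Taylor \cite{LMT} embed the compactified mapping tori of the atoroidal ones in closed hyperbolic bundles. Hern\'andez Hern\'andez, Leininger and Valdez \cite{HLV} use Denjoy homeomorphisms to fiber open handlebodies, and other tame manifolds, with fibers having a Cantor set of ends. Proposition~\ref{prop:fibers} below uses their technique of attaching bands along wandering intervals and exhausting the mapping torus by copies of one compact manifold. An algebraic analogue of (1)$\Rightarrow$(4) is Linton's theorem \cite{Lin} that every finitely generated free-by-cyclic group embeds in one with finitely generated kernel. The virtual free-by-cyclicity implied by Theorem~\ref{thm:virtual} is due to Kielak and Linton \cite{KL}. Section~\ref{sec:final} lists what we leave open.

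\section{Partial mapping tori}\label{sec:partial}

All manifolds are oriented, and gluings respect orientations. Surfaces need not be connected. As is usual in dimensions two and three, we pass freely between the smooth and topological categories.

\subsection{Blocks}
Let $P$ be a compact surface without closed components. A compact subsurface $S\subset\inte P$ is \emph{free} in $P$ if every component of $P\setminus S$ meets $\partial P$. In that case the union of the components of $P$ that meet $S$ has a handle decomposition relative to $S$ with no $0$-- or $2$--handles. It is therefore obtained from $S$ by adding a collar and then finitely many disjoint \emph{bands}. Each band is a rectangle attached along two closed arcs, its \emph{feet}.

A \emph{block} is a $3$--manifold with two subsurfaces of its boundary, the \emph{bottom} and the \emph{top}, homeomorphic to a triple
\[ (P\times[0,1],\ S_-\times\{0\},\ S_+\times\{1\}) \]
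with $S_-$ and $S_+$ free in $P$. A \emph{partial monodromy} $(P,S,h)$ is an orientation-preserving embedding $h\colon S\to\inte P$ with $S$ and $h(S)$ free in $P$. Its \emph{partial mapping torus} is the compact $3$--manifold
\[ W_h=P\times[0,1]\,/\,(x,1)\sim(h(x),0)\quad(x\in S), \]
together with the class $\phi_h$ of the projection to $\R/\Z$. This class is dual to the gluing surface. The partial monodromy is \emph{full} if every component of $P$ meets both $S$ and $h(S)$.

\begin{lemma}\label{lem:stack}
Gluing the top of one block to the bottom of another produces a block.
\end{lemma}

\begin{proof}
Let the blocks be $P\times[0,1]$ and $P'\times[1,2]$, glued along $S\times\{1\}$. Components that miss $S$ are unaffected, so we set them aside. Write $P=S^+\cup B$ and $P'=S^+\cup B'$, where $S^+$ is $S$ with a collar and $B,B'$ are unions of bands. After an isotopy in the collar, the feet of $B$ are disjoint from those of $B'$. Then $Q=S^+\cup B\cup B'$ is a surface.

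Gluing along $S^+$ in place of $S$ does not change the result, which is thus
\[ Y=(P\times[0,1])\cup(P'\times[1,2])\subset Q\times[0,2]. \]
The rest of $Q\times[0,2]$ consists of the balls $B\times[1,2]$ and $B'\times[0,1]$. Each is attached to $Y$ along a disk that misses the bottom and the top of $Y$. So there is a homeomorphism $Y\to Q\times[0,2]$ fixing these two subsurfaces. They are free in $Q$, since attaching bands to a surface keeps a free subsurface free.
\end{proof}

\begin{lemma}\label{lem:full}
A connected partial mapping torus with non-zero class is the partial mapping torus of a full partial monodromy.
\end{lemma}

\begin{proof}
Choose $(P,S,h)$ so that $S$ has as few components as possible. Suppose a component $P'$ of $P$ misses $S$; the case of $h(S)$ is symmetric. Then $S'=h(S)\cap P'$ is non-empty, since otherwise $W_h=P'\times[0,1]$ and $\phi_h=0$. Let $S''=h(S)\setminus S'$, and let $P''$ be $S''$ with a collar.

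We recover $W_h$ by gluing two blocks cyclically. One is $(P\setminus P')\times[0,1]$, with bottom $S''$ and top $S$. The other is $(P'\sqcup P'')\times[0,1]$, with bottom $S'\sqcup S''$ and top $S''$. By Lemma~\ref{lem:stack}, $W_h$ is a partial mapping torus with gluing surface $S''$. The class is unchanged because $S'$ cuts off $P'\times[0,1]$. This contradicts minimality.
\end{proof}

\subsection{Wandering feet}\label{sec:denjoy}
Let $(P,S,h)$ be full. Add collars to $S$ and $h(S)$ to obtain subsurfaces $S_0$ and $S_1$ such that $P=S_i\cup B_i$, where $B_i$ is a union of disjoint bands. Let $A_i=S_i\cap B_i$ be the union of the feet. For any extension of $h$ over the collars to a homeomorphism $S_0\to S_1$, gluing along $S_0$ still produces $(W_h,\phi_h)$. The iterates $h^k$ are partially defined maps of $P$.

\begin{lemma}\label{lem:denjoy}
The extension can be chosen so that $h^k(A_0)\cap A_1=\emptyset$ for all $k\geq1$.
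\end{lemma}

\begin{proof}
We may prescribe $h\colon\partial S_0\to\partial S_1$ arbitrarily within its isotopy class. Let $E\subset\partial P$ be the finite set of endpoints of all the feet. Let $C_i$ be the closed $1$--manifold obtained from $\partial S_i$ by collapsing each foot in $A_i$ to a \emph{marked} point. The unmarked points of $C_i$ form an open subset $U_i=\partial S_i\setminus A_i$ of $\partial P$, whose frontier lies in $E$.

Let $g\colon C_0\to C_1$ be a homeomorphism in the given isotopy class. The \emph{forward orbit} of a marked point $x_0\in C_0$ is the sequence $x_1=g(x_0)$, $x_2=g(x_1),\dots$, where $x_{k+1}$ is defined when $x_k\in U_1\cap U_0$. Backward orbits of the marked points of $C_1$ are defined in the same way using $g^{-1}$. Call a term of an orbit \emph{good} if it is unmarked and not in $E$.

The condition that the first $k$ terms of all these orbits, when defined, be good is open. It is also dense, by induction on $k$. Indeed $x_0,\dots,x_{k-1}$ are distinct, because $g$ is injective and only $x_0$ is marked. A small perturbation of $g$ near $x_{k-1}$ therefore moves $x_k$ off any finite set without moving the earlier terms. By Baire's theorem we can choose $g$ so that all terms are good.

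Let $O\subset\partial P\setminus E$ be the countable set of all terms. Then $g$ takes the marked points of $C_0$ together with $O\cap U_0$ bijectively to the marked points of $C_1$ together with $O\cap U_1$. Now blow up each point of $O$ to an interval. That is, choose a monotone surjection $m\colon\partial P\to\partial P$ that fixes $E$, preserves each component of $\partial P\setminus E$ and its orientation, and has non-trivial point preimages exactly over $O$. Together with the collapse of the feet, $m$ gives monotone maps $m_i\colon\partial S_i\to C_i$.

The points with non-trivial preimage under $m_0$ and $m_1$ correspond under $g$. So there is a homeomorphism $h\colon\partial S_0\to\partial S_1$ with $m_1h=gm_0$. If a foot collapses to $x_0$, its image under $h^k$ is $m^{-1}(x_k)\subset U_1$ when $x_k$ is defined, and is empty otherwise. In either case it misses $A_1$.
\end{proof}

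\subsection{Compact cores}
A \emph{core} of a $3$--manifold $M$ without boundary is a compact, connected, irreducible, codimension zero submanifold whose inclusion is an isomorphism on $\pi_1$. We use two known results.

\begin{theorem}[McCullough--Miller--Swarup \cite{MMS}]\label{thm:mms}
Any two cores of an irreducible oriented $3$--manifold $M$ are related by a homeomorphism that induces the identity of $\pi_1M$, up to conjugation.
\end{theorem}

The second is Simon's conjecture. Long and Reid deduced it from geometrization and the tameness theorem of Agol and Calegari--Gabai.

\begin{theorem}[{see \cite[\S9]{Ca}}]\label{thm:simon}
If $N$ is a compact irreducible oriented $3$--manifold, every cover of $\inte N$ with finitely generated fundamental group is the interior of a compact manifold.
\end{theorem}

\begin{corollary}\label{cor:cover}
Let $N$ be compact with $\inte N$ covered by $\R^3$, and let $W\subset N$ be irreducible and $\pi_1$--injective. Then there is a covering map $\inte W\to\inte N$ that agrees with the inclusion on $\pi_1$, up to conjugation.
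\end{corollary}

\begin{proof}
Push $W$ into $\inte N$. The cover corresponding to $\pi_1W$ is irreducible, and $W$ lifts to a core of it. By Theorem~\ref{thm:simon} the cover is $\inte W'$ with $W'$ compact, and $W'$ minus a collar is another core. Apply Theorem~\ref{thm:mms}.
\end{proof}

\section{Proof of the Main Theorem}

We recall the statement.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\em \MainTheorem}
\medskip

The proof passes through condition (2) by way of four propositions, each proved in its own subsection. In all of them $\phi\neq0$.

\begin{proposition}\label{prop:fibers}
If $(W,\phi)$ is a partial mapping torus, then $\phi$ is fibered.
\end{proposition}

\begin{proposition}\label{prop:partial}
If $\phi$ is fibered, then $(W,\phi)$ is a partial mapping torus.
\end{proposition}

\begin{proposition}\label{prop:saddle}
The class $\phi$ contains a saddle form if and only if $(W,\phi)$ is a partial mapping torus.
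\end{proposition}

\begin{proposition}\label{prop:retract}
If $(W,\phi)$ is a partial mapping torus, then it satisfies (4).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming the propositions]
The propositions show that (1), (2) and (3) are equivalent and imply (4). In (4) the bundle is covered by $\R^3$, so its retract $W$ is $\pi_1$--injective and aspherical. By the Poincar\'e conjecture $W$ is irreducible, and Corollary~\ref{cor:cover} gives (5). Finally, a covering map followed by a fibration over $\mathbb S^1$ is a fibration, so (5) implies (1).
\end{proof}

\subsection{Building the fiber}

\begin{proof}[Proof of Proposition~\ref{prop:fibers}]
By Lemmas~\ref{lem:full} and~\ref{lem:denjoy} we may assume $W=W_h$, with $h\colon S_0\to S_1$ as in \S\ref{sec:denjoy}. For integers $a\leq b$ set
\[ F_{a,b}=P\times\{a,\dots,b\}\,/\,(x,j)\sim(h(x),j+1)\quad(x\in S_0,\ a\leq j<b). \]
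Since $h$ is injective, $F_{a,b}$ embeds in $F_{a',b'}$ whenever $a'\leq a$ and $b\leq b'$.

\medskip
\noindent{\bf Claim 1.} \emph{Each $F_{a,b}$ is a compact surface, and $F_{a,b+1}$ and $F_{a-1,b}$ are obtained from it by attaching bands.}
\smallskip

We induct on $b-a$. To form $F_{a,b+1}$ we attach $B_1\times\{b+1\}$ along $h^{-1}(A_1)\times\{b\}$, so we must show that these arcs lie in $\partial F_{a,b}$. Let $y\in h^{-1}(A_1)$. The point $(y,b)$ lies in none of the closed sets $B_0\times\{j\}$ with $a\le j\leq b$. Otherwise some $x\in B_0\cap S_0=A_0$ would satisfy $h^{b-j+1}(x)\in A_1$, against Lemma~\ref{lem:denjoy}. These closed sets and $P\times\{b\}$ cover $F_{a,b}$, so $P\times\{b\}$ is a neighborhood of $(y,b)$. Since $y\in\partial S_0\setminus A_0\subset\partial P$, the point $(y,b)$ lies in $\partial F_{a,b}$. The argument for $F_{a-1,b}$ is symmetric, and the claim follows.

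\medskip
Let $F$ be the increasing union of the open surfaces $\inte F_{a,b}$. The shift $f(x,j)=(x,j-1)$ maps $F_{a,b}$ onto $F_{a-1,b-1}$ and defines a homeomorphism of $F$. Let $M_f$ be its mapping torus. Put $D_{a,b}=F_{a+1,b}$ for $a<b$, put $D_{a,a}=S_0\times\{a\}$, and define
\[ X_{a,b}=F_{a,b}\times[0,1]\,/\,(z,1)\sim(f(z),0)\quad(z\in D_{a,b}). \]
These are compact $3$--manifolds, and their interiors are open subsets that exhaust $M_f$. For $x\in S_0$ we have $f(x,0)=(h(x),0)$, so $X_{0,0}=W$, and the fibration of $M_f$ induces $\phi$ on its interior.

\medskip
\noindent{\bf Claim 2.} \emph{Both $X_{a,b+1}$ and $X_{a-1,b}$ are obtained from $X_{a,b}$ by successively attaching balls along disks in the boundary.}
\smallskip

Let $\beta=B_1\times\{b+1\}$ be the new bands in $F_{a,b+1}$, and let $\alpha\subset\partial F_{a,b}\cap D_{a,b}$ be their feet. Then $D_{a,b+1}=D_{a,b}\cup\beta$, and $X_{a,b+1}$ is the union of $X_{a,b}$ with $\beta\times[0,1]$. The bands $f(\beta)$ lie in $F_{a,b}$ and meet $f(D_{a,b})$ only in their feet. Hence $\beta\times\{1\}$, which is identified with $f(\beta)\times\{0\}$, lies in $\partial X_{a,b}$. Attach first $\beta\times[\frac12,1]$ and then $\beta\times[0,\frac12]$. The attaching regions are
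\[ (\alpha\times[\tfrac12,1])\cup(\beta\times\{1\})\qquad\text{and}\qquad(\alpha\times[0,\tfrac12])\cup(\beta\times\{\tfrac12\}), \]
and each consists of one embedded disk for each band. The other case is symmetric, which proves the claim.

\medskip
Write $M_k=\inte X_{-k,k}$. By Claim 2, for every compact $K\subset M_k$ there is a homeomorphism $M_{k+1}\to M_k$ that is the identity on $K$. Starting with $e_0=\mathrm{id}$, we can thus choose inductively homeomorphisms $e_k\colon M_k\to M_0$ and compact sets $K_k\subset M_k$ with $e_{k+1}=e_k$ on $K_k$. Take $K_0$ to be a core of $M_0$. Take the later sets so large that $K_{k-1}\subset\inte K_k$, the $K_k$ exhaust $M_f$, and the $e_k(K_k)$ exhaust $M_0$. The limit of the $e_k$ is a homeomorphism $M_f\to\inte W$. It fixes $K_0$, so it takes the class of the fibration to $\phi$.
\end{proof}

\subsection{Cutting a fibration along a fiber}

\begin{proof}[Proof of Proposition~\ref{prop:partial}]
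Write $M=\inte W$ as the mapping torus of $f\colon F\to F$, and identify $F$ with a fiber. Every component of $F$ is non-compact and $\pi_1$--injective in $M$. Since $M$ is covered by $\R^3$, both $M$ and $W$ are irreducible.

Cut $W$ along disks into balls and pieces with incompressible boundary. Let $C_0\subset M$ be the union of the pieces that are not balls, shrunk slightly; it may be empty. Then $\partial C_0$ is $\pi_1$--injective in $M$, and $Z=W\setminus\inte C_0$ is obtained from $\partial C_0\times[0,1]$ by adding $0$-- and $1$--handles on the outer side. There is a finite graph $\Gamma$ with ends on $\partial C_0$ such that the union of $C_0$ with a thin neighborhood of $\Gamma$ is isotopic to $W$ minus a collar.

Apply an ambient isotopy so that $\partial C_0$ meets $F$ transversely in as few curves as possible. By the usual innermost disk argument these curves are essential in $F$.

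\medskip
\noindent{\bf Claim.} \emph{No component of $F\setminus\inte C_0$ is compact.}
\smallskip

A compact component $Q$ would be a $\pi_1$--injective surface in $Z$, with non-empty boundary contained in $\partial C_0$. As $Z$ is irreducible, $Q$ can be isotoped rel boundary off the cocores of the $1$--handles, and so into $\partial C_0\times[0,1]$. An incompressible surface in such a product with its boundary in one end is parallel into that end \cite[Corollary 3.2]{Wa}. Hence $Q$ is parallel in $Z$ to a subsurface $Q'\subset\partial C_0$. Push $Q'$ across the region of parallelism and slightly past $Q$. This isotopy of $C_0$ removes the curves $\partial Q$ from the intersection and creates no new ones, a contradiction.

\medskip
Make $\Gamma$ transverse to $F$, and let $C\cong W$ be the union of $C_0$ with a thin neighborhood of $\Gamma$. Then $S=C\cap F$ consists of $C_0\cap F$ and some disks. Its components are $\pi_1$--injective, and no component of $F\setminus S$ is relatively compact.

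Cut $M$ along $F$. The core $C$ becomes a submanifold of $F\times[0,1]$ that meets the two ends in $f(S)\times\{0\}$ and $S\times\{1\}$. Let $X_i$ be its components. The groups $\pi_1X_i$ are the vertex groups of the splitting of $\pi_1C=\pi_1M$ along $S$, so each $X_i$ is $\pi_1$--injective in $F\times[0,1]$. Let $F_i$ be the corresponding cover of a component of $F$, and lift $X_i$ to $F_i\times[0,1]$. The surface $F_i$ is open and of finite type. Choose a compact subsurface $P_i\subset F_i$, onto which $F_i$ deformation retracts, with $X_i\subset\inte P_i\times[0,1]$. Set $P=\bigsqcup P_i$, and let $S_+,S_-\subset P$ be the lifts of $S$ and $f(S)$ that lie in the $X_i$.

We check that $S_+$ is free in $P$; the same argument applies to $S_-$. A component of $P_i\setminus S_+$ that missed $\partial P_i$ would be a relatively compact component of $F_i\setminus S_+$. Since $S_+\cap F_i$ is a union of components of the preimage of $S$, it would contain a whole component of the preimage of $F\setminus S$. That component maps onto a component of $F\setminus S$, which would then be relatively compact. This is impossible.

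The identification of $S_+$ with $S_-$ is therefore a partial monodromy $h$, and $C$ embeds in $W_h$ compatibly with the maps to the circle. The embedding is an isomorphism on $\pi_1$, because the two manifolds carry the same graph of groups. Also $W_h$ is irreducible, being a union of handlebodies glued along $\pi_1$--injective surfaces. After shrinking, both $C$ and $W_h$ are cores of $\inte W_h$. By Theorem~\ref{thm:mms}, $(W,\phi)\cong(W_h,\phi_h)$.
\end{proof}

\subsection{Saddle forms}

\begin{proof}[Proof of Proposition~\ref{prop:saddle}]
Suppose $W=W_h$, where $(P,S,h)$ is smooth and full. Choose a continuous function $u_1\colon P\to[0,\frac12]$ with $u_1^{-1}(0)=S$ and $u_1^{-1}(\frac12)=\partial P$, which restricts on $P\setminus\inte S$ to a Morse function whose critical points are all interior saddles. Choose $u_0$ in the same way for $h(S)$. The region
\[ \{(x,t)\in P\times[0,1]\ :\ u_0(x)\leq t\leq1-u_1(x)\} \]
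is homeomorphic to $P\times[0,1]$ relative to $h(S)\times\{0\}$ and $S\times\{1\}$. Gluing by $h$ gives $W$, with corners along the horizontal circles $\partial S\times\{1\}$ and $\partial P\times\{\frac12\}$. At each corner one face rises and the other descends. We can therefore round the corners without creating critical points of $t$ on the boundary. Then $dt$ is a saddle form representing $\phi$.

Conversely, a saddle form representing $\phi$ is the differential of a submersion $u\colon W\to\R/\Z$. After a perturbation, the saddles of $u|_{\partial W}$ have distinct values. Cut $W$ along regular levels into slabs containing at most one saddle each. On a slab, choose a vector field $\xi$ with $du(\xi)=1$ that is tangent to $\partial W$ away from the saddle. Near the saddle there are coordinates in which $u=z$ and $W$ is $\{z\geq x^2-y^2\}$ or $\{z\leq x^2-y^2\}$. So we can arrange that along $\partial W$ the field $\xi$ never points outward in the first case, and never points inward in the second.

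The flow of $\pm\xi$ then identifies the levels of the slab with a nested family of subsurfaces of the largest level. The family changes by one band at the saddle, and otherwise by isotopy. A closed component of a level would thus persist through all slabs and sweep out a closed component of $W$, so there is none. It follows that each slab is a block. By Lemma~\ref{lem:stack}, so is $W$ cut along a single level.
\end{proof}

\subsection{Closing up the fiber}
For a surface $Y$, write $Y^{(k)}$ for the result of adding $k$ handles inside a disk in $\inte Y$. A \emph{pinch map} $Y^{(k)}\to Y$ is the identity outside the disk and sends the rest into the disk. The next lemma is a relative form of the stable classification of maps of surfaces. Its proof follows Livingston \cite{Liv} and Dunfield--Thurston \cite[\S6]{DT}.

\begin{lemma}\label{lem:stable}
Let $Y_0,Y_1$ be compact connected surfaces with the same non-empty oriented boundary and the same Euler characteristic. Let $r_i\colon Y_i\to W$ be $\pi_1$--surjective maps that agree on the boundary, and suppose that $r_1[Y_1]-r_0[Y_0]=0$ in $H_2(W;\Z)$. Then for some $k$ there is a homeomorphism $g\colon Y_1^{(k)}\to Y_0^{(k)}$, equal to the identity on the boundary, with $r_0p_0g\simeq r_1p_1$ rel boundary. Here the $p_i$ are pinch maps, and their disks may be prescribed.
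\end{lemma}

\begin{proof}
In dimension two, oriented bordism agrees with homology. So there is a compact connected cobordism $Z$ from $Y_0$ to $Y_1$, a product along the boundary, and a map $r\colon Z\to W$ that extends the $r_i$ and is constant on the boundary intervals. Take a handle decomposition of $Z$ with only $1$-- and $2$--handles. The middle level $Y$ splits $Z$ into $Z_0$ and $Z_1$, where $Z_i$ is a collar of $Y_i$ with $1$--handles attached. The number $k$ of handles is the same on both sides, since $\chi(Y_0)=\chi(Y_1)$.

Slide all the attaching disks of $Z_i$ so that they lie over the prescribed disk. Each handle then determines a loop, and so an element of $\pi_1W$. Sliding one end of the handle around a loop of $Y_i$ that avoids the other attaching disks multiplies this element by the image of that loop. As $r_i$ is $\pi_1$--surjective, we can make all $k$ elements trivial. Now $Z_i$ deformation retracts to the union of $Y_i$ with the cores of the handles. Hence under the resulting identification $Y\cong Y_i^{(k)}$, the map $r|_Y$ is homotopic to $r_ip_i$ rel boundary. Composing the two identifications gives $g$.
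\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
Let $W=W_h$, and let $\kappa\colon P\times[0,1]\to W$ be the quotient map. Map the double of $P$ to $W$ by folding it onto $P$ and applying $\kappa(\cdot,0)$. Add tubes to the mirror copy of $P$, and map them along suitable paths in $W$. In this way we obtain a closed connected surface $\Sigma\supset P$ of genus at least two and a map $r_0\colon\Sigma\to W$ extending $\kappa(\cdot,0)$, such that $R=\Sigma\setminus\inte P$ is connected and $r_0|_R$ is $\pi_1$--surjective. Extend $\kappa$ to a homotopy $r\colon\Sigma\times[0,1]\to W$ from $r_0$ to a map $r_1$. On $S$ we have $r_1=r_0h$.

Let $Y_1=\Sigma\setminus\inte S$ and $Y_0=\Sigma\setminus\inte h(S)$, with boundaries identified by $h$. Both contain $R$, and both are connected because $S$ and $h(S)$ are free in $P$. They have the same Euler characteristic, each $r_i|_{Y_i}$ is $\pi_1$--surjective, and
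\[ r_1[Y_1]-r_0[Y_0]=r_1[\Sigma]-r_0[\Sigma]=0. \]
Apply Lemma~\ref{lem:stable}, using the same disk in $R$ for both surfaces. Replace $\Sigma$ by $\Sigma^{(k)}$, and precompose $r$ with the pinch map. Then $h$ extends to a homeomorphism $g$ of $\Sigma$ with $r_1\simeq r_0g$ rel $S$. Let
\[ N=\Sigma\times[0,2]\,/\,(x,2)\sim(g(x),0),\qquad\widehat W=(P\times[0,1])\cup(S\times[1,2])\subset N. \]
Define a map $N\to W$ by $r$ on $\Sigma\times[0,1]$ and by the homotopy from $r_1$ to $r_0g$ on $\Sigma\times[1,2]$. Its restriction to $\widehat W$ collapses the intervals of $S\times[1,2]$. This restriction is homotopic to a homeomorphism $\widehat W\to W$, under which the class of $N$ corresponds to $\phi$. By homotopy extension, $N$ retracts onto $\widehat W$.
\end{proof}

\section{Examples with free kernel}

Let $T$ be a torus with one boundary component, and let $V$ be a solid torus with meridian $\mu$ and longitude $\lambda$. For coprime $n\geq2$ and $q$, let $c\subset\partial V$ be a simple closed curve in the class $n\lambda+q\mu$. Define
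\[ W_{n,q}=(T\times[0,1])\cup V \]
by gluing $\partial T\times[0,1]$ to an annular neighborhood of $c$. Cutting $W_{n,q}$ along a non-separating vertical annulus in $T\times[0,1]$ gives a genus two handlebody with two disjoint primitive curves. The dichotomy in Theorem~\ref{thm:stallings} corresponds to the one between products and twisted products in Berge's classification of such pairs \cite{Be}, although the proof does not use that classification.

The gluing annulus is incompressible on both sides, so $W_{n,q}$ is irreducible, and its fundamental group is $\langle a,b,v\mid[a,b]=v^n\rangle$. This group contains no $\Z^2$, since $\langle[a,b]\rangle$ is malnormal in $\pi_1T$. By Thurston's hyperbolization theorem the interior is hyperbolic. Every integral class vanishes on $V$, and $H^1(W_{n,q};\Z)=H^1(T;\Z)$. Changing the longitude or reflecting $V$ shows that, ignoring orientations, $W_{n,q}$ depends only on $\pm q$ modulo $n$.

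\subsection{The fibered case}

\begin{proposition}\label{prop:yes}
Every non-zero class on $W_{n,1}$ is fibered.
\end{proposition}

\begin{proof}
Let $S=\mathbb S^1\times[0,1]$, and let $\delta\subset\mathbb S^1$ be an arc. Attach a band $B$ along $\delta\times\{0,1\}$ to obtain a one-holed torus $P$. Then $A=B\cup(\delta\times[0,1])$ is an annulus. Let $h\colon S\to P$ be the restriction of the $n$th power of a Dehn twist supported in $A$. After shrinking $S$ into $\inte P$, this is a partial monodromy.

First glue by the inclusion instead of $h$. The result is homeomorphic to $(S\times\mathbb S^1)\cup V_0$, where $V_0=A\times[\frac13,\frac23]$. The closure of the complement of $V_0$ is $T\times[0,1]$, where $T$ is $\mathbb S^1\times\mathbb S^1$ minus the interior of $\delta\times[\frac13,\frac23]$. The curve $\partial T$ is a meridian $\mu_0$ of $V_0$.

Replacing the inclusion by $h$ amounts to cutting $V_0$ along $A\times\{\frac12\}$ and regluing with $n$ twists. This turns $V_0$ into a solid torus with meridian $\mu=\mu_0\pm n\lambda$, where the longitude $\lambda$ is a boundary curve of $A\times\{\frac12\}$. So $\partial T=\mu\mp n\lambda$ and $W_h\cong W_{n,1}$. By Proposition~\ref{prop:fibers} the primitive class $\phi_h$ is fibered. The homeomorphisms of $T$ that fix $\partial T$ extend to $W_{n,1}$ and act transitively on primitive classes. So all primitive classes are fibered, and hence so are their non-zero multiples.
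\end{proof}

\subsection{The torsion obstruction}
We recall the facts about Reidemeister torsion that we need; see \cite[\S3]{Mi} and \cite{Tu}. Let $Y$ be a finite complex and $\rho\colon H_1(Y)\to\CC(t)^\times$ a character. If the twisted homology of $Y$ vanishes, its torsion $\tau(Y)\in\CC(t)^\times$ is defined up to a factor in $\pm\operatorname{im}\rho$. Otherwise $\tau(Y)$ also depends on a basis of the homology. We write $\doteq$ for equality up to such a factor.

Torsion is multiplicative in short exact sequences. A solid torus whose core has holonomy $z\neq1$ is acyclic with torsion $(1-z)^{-1}$, and a torus with non-trivial holonomy is acyclic with torsion $1$. Suppose cutting $Y$ along a two-sided surface $\Sigma$ gives $Y'$. There is then an exact sequence of twisted chain complexes
\[ 0\to C_*(\Sigma)\xrightarrow{\ j\ }C_*(Y')\to C_*(Y)\to0, \]
where $j$ is the difference of the two inclusions. So $Y$ is acyclic exactly when $j$ induces isomorphisms $j_k$ on homology, and in that case
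\begin{equation}\label{eq:cut}
\tau(Y)\doteq\frac{\tau(Y')}{\tau(\Sigma)}\prod_k\det(j_k)^{(-1)^{k+1}},
\end{equation}
with all terms computed in the same homology bases.

\begin{proposition}\label{prop:no}
Suppose $W_{n,q}$ embeds in a closed surface bundle $N$ whose class $\Phi$ is non-zero on $W_{n,q}$. Then $q\equiv\pm1\pmod n$.
\end{proposition}

\begin{proof}
Let $X=N\setminus\inte V$. The surface $T=T\times\{\frac12\}$ is properly embedded in $X$ with boundary $c$. Let $\psi\in H^1(X;\Z)$ be its dual class, with the sign chosen so that $\psi(\lambda)=q$ and $\psi(\mu)=-n$. For each $n$th root of unity $\zeta\neq1$, the character
\[ \rho(x)=\zeta^{\psi(x)}\,t^{\Phi(x)} \]
of $H_1(X)$ is trivial on $\mu$, so it extends to $H_1(N)$. Since $\Phi$ vanishes on $V$, the core of $V$ has holonomy $\zeta^q\neq1$. For $w\in\CC(t)^\times$, let $\ell(w)$ be the absolute value of the first non-zero Laurent coefficient of $w$ at $t=0$. The function $\ell$ is multiplicative and equals $1$ on $\pm\operatorname{im}\rho$. We compute $\ell(\tau(N))$ in two ways.

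First cut $N$ along a fiber. The result is a product, so \eqref{eq:cut} shows that $N$ is acyclic and
\[ \tau(N)\doteq\prod_k\det(1-tG_k)^{(-1)^{k+1}} \]
for some complex matrices $G_k$. Hence $\ell(\tau(N))=1$.

Since $N$, $V$ and $\partial V$ are acyclic, so is $X$, and $\tau(N)\doteq\tau(X)/(1-\zeta^q)$. Cut $X$ along $T$ to obtain $X'$. On $T$ and on $X'$ the character is $t^\Phi$. Their chain complexes are therefore defined over $\Q(t)$ and do not depend on $\zeta$, and we fix homology bases over $\Q(t)$. In \eqref{eq:cut} we have $j=i_0-\zeta i_1$, where $i_0,i_1$ are the two inclusions of $T$, lifted to the cover of $X$ determined by $\Phi$ and cut along the preimage of $T$.

Because $\Phi|_T\neq0$ and $\chi(T)=-1$, the twisted homology of $T$ is one-dimensional and lies in degree one. It is generated by a lift of $\partial T$, since $H_2(T,\partial T;\Q(t))=0$ by duality. Now $\Phi$ vanishes on the torus $\partial V$, which therefore lifts to the cover. Cutting the lifted torus along the lift of $c$ gives an annulus bounded by the images of this generator under $i_0$ and $i_1$. Thus $i_0$ and $i_1$ agree on homology, and $\det(j_1)=(1-\zeta)\det(i_0)$. We conclude that
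\[ \tau(N)\doteq w\cdot\frac{1-\zeta}{1-\zeta^q} \]
for some $w\in\Q(t)^\times$ that does not depend on $\zeta$.

Comparing the two computations gives $|1-\zeta^q|=\ell(w)\,|1-\zeta|$ for every $n$th root of unity $\zeta\neq1$. The map $\zeta\mapsto\zeta^q$ permutes these roots, so multiplying the equations together gives $\ell(w)=1$. Taking $\zeta=e^{2\pi i/n}$ now yields $\cos(2\pi q/n)=\cos(2\pi/n)$, that is, $q\equiv\pm1\pmod n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stallings}]
Item (2) follows from Propositions~\ref{prop:yes} and~\ref{prop:no} and the implication (1)$\Rightarrow$(4) of Theorem~\ref{thm:main}. For $q=1$ the kernel of a non-zero class is the fundamental group of an open surface, so it is free. The group $\pi_1W_{n,q}$ does not depend on $q$, which gives (1).

For (3), take the cover defined by the homomorphism to $\Z/n$ that sends $v$ to $1$ and $a,b$ to $0$. It consists of a solid torus with $n$ copies of $T\times[0,1]$ attached along parallel, coherently oriented longitudes. The pull-back of $\phi$ is the unique class that restricts to $\phi|_T$ on every copy. This description does not involve $q$, and for $q=1$ the class is fibered.
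\end{proof}

\section{Finite covers and questions}\label{sec:final}

\subsection{Virtual fibrations}
Every compact irreducible oriented $3$--manifold with non-empty toroidal boundary has a finite cover that fibers over the circle. This is due to Agol \cite{Ag}, Wise \cite{Wi}, Przytycki--Wise \cite{PW} and Wang--Yu \cite{WY}; see \cite{AFW}.

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Suppose first that $\partial W$ is incompressible. Double $W$ along the complement in $\partial W$ of an annular neighborhood of an essential curve. The double $D$ is irreducible, has torus boundary, and retracts onto $W$. Let $D'$ be a fibered finite cover of $D$, and let $W'$ be a component of the preimage of $W$. Since $b_1(W)>0$, the retraction provides a class on $D'$ that is non-zero on $W'$. Fibering of $D'$ is an open condition on rational classes \cite{Th}, so some fibration of $D'$ has a class that is non-zero on $W'$. By Corollary~\ref{cor:cover}, the restriction of this class to $W'$ is fibered.

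In general, $W$ is obtained by attaching $1$--handles to a non-empty union of pieces, each of which is a solid torus or is of the kind just treated. Their fundamental groups are free factors of $\pi_1W$. So $W$ has a finite cover $W'$ in which every component of the preimage of every piece has a fibered class, and $W'$ is obtained from these components by attaching $1$--handles. By Proposition~\ref{prop:partial}, their disjoint union is the partial mapping torus of some $(P,S,h)$.

Every component of $\partial W_h$ meets $\partial P\times[0,1]$. Hence a $1$--handle with its ends on any prescribed boundary components can be added by attaching a band to $P$, and this keeps $S$ and $h(S)$ free. Therefore $W'$ is a partial mapping torus with non-zero class, and Proposition~\ref{prop:fibers} applies.
\end{proof}

\subsection{Questions}
The classes in Theorem~\ref{thm:stallings} become fibered in a finite cover, so a virtual form of Stallings' theorem remains possible.

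\begin{question}
If $W$ is irreducible and $\phi\neq0$ has free kernel, does $\phi$ become fibered in a finite cover?
\end{question}

Theorem~\ref{thm:main} gives openness of the set of fibered classes, but not the finiteness known for compact fibers \cite{Th} and for depth one foliations \cite{CC}.

\begin{question}
Are the fibered classes of $W$ the integral points in a finite union of open rational polyhedral cones?
\end{question}

A partial monodromy is a finite certificate that a class is fibered. We have no bound on the size of the smallest one.

\begin{question}
Is there an algorithm that decides whether a given class on a triangulated $W$ is fibered?
\end{question}

\begin{thebibliography}{MMS85}

\bibitem[Ag08]{Ag} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).

\bibitem[AFW15]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

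\bibitem[Be09]{Be} J. Berge, \emph{A classification of pairs of disjoint nonparallel primitives in the boundary of a genus two handlebody}, preprint, 2009.

\bibitem[Ca10]{Ca} R. D. Canary, \emph{Marden's Tameness Conjecture: history and applications}, arXiv:1008.0118.

\bibitem[CC99]{CC} J. Cantwell and L. Conlon, \emph{Foliation cones}, Geom. Topol. Monogr. 2 (1999).

\bibitem[DT06]{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).

\bibitem[Fe92]{Fe} S. R. Fenley, \emph{Asymptotic properties of depth one foliations in hyperbolic 3-manifolds}, J. Differential Geom. 36 (1992).

\bibitem[HLV25]{HLV} J. Hern\'andez Hern\'andez, C. J. Leininger and F. Valdez, \emph{Fibrations of handlebodies}, arXiv:2508.02897.

\bibitem[KL24]{KL} D. Kielak and M. Linton, \emph{Group rings of three-manifold groups}, Proc. Amer. Math. Soc. 152 (2024).

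\bibitem[LMT23]{LMT} M. P. Landry, Y. N. Minsky and S. J. Taylor, \emph{Endperiodic maps via pseudo-Anosov flows}, arXiv:2304.10620.

\bibitem[Lin25]{Lin} M. Linton, \emph{Embedding finitely generated free-by-cyclic groups in \{finitely generated free\}-by-cyclic groups}, arXiv:2510.10178.

\bibitem[Liv85]{Liv} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).

\bibitem[MMS85]{MMS} D. McCullough, A. Miller and G. A. Swarup, \emph{Uniqueness of cores of non-compact 3-manifolds}, J. London Math. Soc. (2) 32 (1985).

\bibitem[Mi66]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem[PW18]{PW} P. Przytycki and D. T. Wise, \emph{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).

\bibitem[St62]{St} J. Stallings, \emph{On fibering certain 3-manifolds}, in Topology of 3-manifolds and related topics, Prentice-Hall, 1962.

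\bibitem[Th86]{Th} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\bibitem[Ti70]{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970).

\bibitem[Tu01]{Tu} V. Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.

\bibitem[Wa68]{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) 87 (1968).

\bibitem[WY97]{WY} S. Wang and F. Yu, \emph{Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. 122 (1997).

\bibitem[Wi21]{Wi} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
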